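# Survival probabilities of weighted random walks by the fourth-moment method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada and Baumgarten proved that a centred random walk with increasing weights of order $k^p$ and exponential moments stays nonpositive up to time $n$ with probability $n^{-(p+1/2)+o(1)}$. We give a half-page proof, which also removes the $o(1)$. It compares the first, second and fourth moments of the stopped walk, and uses no coupling, limit theorem or correlation inequality. A separate short argument shows that finite variance already gives the exact order $n^{-(p+1/2)}$.

## 1. Introduction

We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all $n\ge1$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. Given independent centred random variables $X_k$ and weights $\sigma(k)>0$, put
$$Z_n=\sum_{k=1}^n\sigma(k)X_k .$$

The main results of Aurzada and Baumgarten [1, Theorems 1 and 2] are a Gaussian theorem and the universality theorem built on it.

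**(A)** Let $B$ be a Brownian motion. Suppose $\kappa(n)>0$, $\kappa(n)\asymp n^q$ and $\kappa(n+1)-\kappa(n)\lesssim n^\delta$, where $q>0$ and $\delta<q$. Then
$$\mathbb P\Big(\max_{1\le k\le n}B_{\kappa(k)}\le0\Big)=n^{-q/2+o(1)}.$$

**(B)** Let the $X_k$ be i.i.d., centred and nondegenerate, with $\mathbb Ee^{a|X_1|}<\infty$ for some $a>0$. Let $\sigma$ be increasing, with $\sigma(n)\asymp n^p$. Then
$$\mathbb P\Big(\max_{1\le k\le n}Z_k\le0\Big)=n^{-(p+1/2)+o(1)}.$$

### Previous proofs and results

In [1], (A) is proved with Slepian's inequality and Uchiyama's theorem on moving boundaries. The proof of (B) also uses the Skorokhod embedding and the Komlós–Major–Tusnády coupling. Both upper bounds lose a power of $\log n$.

The strongest result I know of is due to Denisov, Sakhanenko and Wachtel [3, Theorem 2]. Let $S_n$ have independent centred increments satisfying Lindeberg's condition, and let $T=\inf\{k\ge1:S_k\le0\}$. They prove
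$$\mathbb P(T>n)\sim\sqrt{2/\pi}\;\frac{\mathbb E[S_n;T>n]}{\sqrt{\operatorname{Var}S_n}},\tag{1}$$
where the numerator is a slowly varying function of $\operatorname{Var}S_n$. This gives (B) under finite variance. For the weights $k^p$, they show that the numerator is bounded under a one-sided $X^2\log^{1+\gamma}|X|$ moment condition, $\gamma>0$ [3, §1.3].

Their proof stops the walk at a high level and couples the rest of the path with Brownian motion, using the functional central limit theorem. The errors are controlled by martingale estimates and a correlation inequality. The 2026 lecture notes [5, §5] follow the same route. The version for bounded increments in [4] uses Arak's Berry–Esseen bound for maxima.

Ott and Velenik [8] obtain the order $n^{-1/2}$ when the variances are bounded below and the fourth moments are bounded above. These assumptions exclude growing weights. Their tools include truncation, optional stopping, Doob's inequality and the FKG inequality.

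### What is new

The main contribution is a short proof of the following theorem.

**Theorem 1.** *Let $\xi_1,\xi_2,\dots$ be independent and centred, with variances $v_k$, where $v_1>0$. Put $S_n=\xi_1+\dots+\xi_n$ and $V_n=v_1+\dots+v_n$. Suppose that, for constants $K\ge1$ and $0\le\delta<q$,*
$$\mathbb E\xi_n^4\le Kv_n^2,\qquad V_n\asymp n^q,\qquad v_n\lesssim n^\delta .$$
*Then $\mathbb P(S_1\ge0,\dots,S_n\ge0)\asymp n^{-q/2}$.*

The proof, in Section 2, needs only Hölder's inequality and the fact that a stopped martingale is a martingale. Section 3 checks that (A) and (B) follow in full, with $\asymp$ in place of the $o(1)$. We do not reprove the constant in (1), or the results of [3] on moving boundaries and conditioned walks.

Section 4 is not needed for (A) or (B). It proves the exact order under finite variance alone, which removes the logarithmic moment condition of [3].

Two ingredients are borrowed. The expected overshoot is the central quantity in Novikov's martingale approach [7] and in [3]. Interpolating the second moment between the first and fourth is Littlewood's device for Khintchine's inequality [6]; moment comparisons for stopped martingales go back to Burkholder and Gundy [2]. The observation here is that Littlewood's device, applied to the *stopped* walk, bounds the survival probability from both sides at once.

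## 2. Proof of Theorem 1

Let $\tau=\inf\{k\ge1:S_k<0\}$ and $M_n=S_{\tau\wedge n}$, with $M_0=0$. Set
$$P_n=\mathbb P(\tau>n),\qquad u_n=\mathbb EM_n^+,\qquad w_n=\mathbb EM_n^2 .$$
Then $M$ is a centred martingale with increments $\xi_k\mathbf 1_{\{\tau\ge k\}}$. Hence $u_n$ is nondecreasing, $u_1>0$, and
$$u_n=\tfrac12\mathbb E|M_n|=\mathbb EM_n^-=\mathbb E\big[|S_\tau|;\tau\le n\big],\qquad w_n=\sum_{k=1}^nv_kP_{k-1}.$$
Since $M_n^+$ vanishes outside $\{\tau>n\}$, Cauchy–Schwarz gives $u_n^2\le P_nw_n$. Since $P_k$ is nonincreasing, $w_n\ge V_nP_n$. Thus
$$\frac{u_n^2}{w_n}\le P_n\le\frac{w_n}{V_n}.\tag{2}$$

**Step 1: $P_n\asymp u_n/\sqrt{V_n}$.** From $4ad^3\le2a^2d^2+2d^4$ we get
$$(a+d)^4\le a^4+4a^3d+8a^2d^2+3d^4 .$$
Take $a=M_{k-1}$ and $d=\xi_k\mathbf 1_{\{\tau\ge k\}}$. The term $4a^3d$ has mean zero, so
$$\mathbb EM_k^4-\mathbb EM_{k-1}^4\le 8v_kw_{k-1}+3Kv_k^2P_{k-1}\le 8Kv_kw_k .$$
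Summing over $k\le n$ gives $\mathbb EM_n^4\le8KV_nw_n$. By Hölder's inequality,
$$w_n^3\le(\mathbb E|M_n|)^2\;\mathbb EM_n^4\le32K\,u_n^2\,V_n\,w_n .$$
So $w_n\le Au_n\sqrt{V_n}$ with $A=\sqrt{32K}$. Inserting this on both sides of (2), we obtain
$$\frac1A\,\frac{u_n}{\sqrt{V_n}}\;\le\;P_n\;\le\;A\,\frac{u_n}{\sqrt{V_n}} .\tag{3}$$

**Step 2: $u_n$ is bounded.** The overshoot $|S_\tau|$ is at most the last jump $|\xi_\tau|$. The jumps after time $n$ are independent of $\{\tau>n\}$. Therefore
$$u_{2n}-u_n=\mathbb E\big[|S_\tau|;\,n<\tau\le2n\big]\le P_n\,\mathbb E\max_{n<k\le2n}|\xi_k|\le P_n\Big(\sum_{n<k\le 2n}\mathbb E\xi_k^4\Big)^{1/4}.$$
The last sum is at most $KV_{2n}\max_{k\le2n}v_k\lesssim n^{q+\delta}$, and $P_n\lesssim u_nn^{-q/2}$ by (3). Hence
$$u_{2n}\le\big(1+Cn^{-(q-\delta)/4}\big)\,u_n .$$
The product of these factors over $n=1,2,4,8,\dots$ converges. As $u_n$ is nondecreasing and $u_1>0$, it follows that $u_n\asymp1$. Now (3) gives $P_n\asymp n^{-q/2}$. ∎

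## 3. The theorems of Aurzada and Baumgarten

**Proof of (B).** Apply Theorem 1 with
$$\xi_k=-\sigma(k)X_k,\qquad K=\frac{\mathbb EX_1^4}{(\mathbb EX_1^2)^2},\qquad q=2p+1,\qquad\delta=\max(2p,0).$$
This gives $\mathbb P(\max_{k\le n}Z_k\le0)\asymp n^{-(p+1/2)}$. ∎

This argument needs only a fourth moment, does not use monotonicity of $\sigma$, and works for every $p>-1/2$.

**Proof of (A).** We may assume $\delta\ge0$. If $\kappa$ is nondecreasing, apply Theorem 1 to $S_n=-B_{\kappa(n)}$, $n\ge 1$, with $K=3$ and $V_n=\kappa(n)$. The probability is $\asymp n^{-q/2}$.

A nonmonotone $\kappa$ is handled by two inclusions, as in [1]. The running maximum $\kappa^*(n)=\max_{1\le k\le n}\kappa(k)$ satisfies the same hypotheses, since
$$0\le\kappa^*(n+1)-\kappa^*(n)\le(\kappa(n+1)-\kappa(n))^+ .$$
The times $\kappa^*(1),\dots,\kappa^*(n)$ are among $\kappa(1),\dots,\kappa(n)$, so the upper bound follows from the monotone case.

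For the lower bound, all the times $\kappa(1),\dots,\kappa(n)$ lie in $[c,c+Cn^q]$ for some constants $c,C>0$. By the reflection principle, the probability is at least
$$\mathbb P(B_c\le-1)\;\mathbb P\Big(\max_{t\le Cn^q}B_t\le1\Big)=\mathbb P(B_c\le-1)\;\mathbb P(|B_{Cn^q}|\le1)\asymp n^{-q/2}.\qquad∎$$

**Remark 1 (martingales).** Independence is inessential in Section 2. The same proof works for martingale differences satisfying $\mathbb E[\xi_k^2\mid\mathcal F_{k-1}]=v_k$ and $\mathbb E[\xi_k^4\mid\mathcal F_{k-1}]\le Kv_k^2$, with $v_k$ deterministic. In Step 2, one estimates the maximum conditionally on $\mathcal F_n$.

**Remark 2 (faster growth).** Inequality (3) uses no growth assumption on $V_n$ or $v_n$. Keep the fourth-moment condition, and suppose only that $V_n\to\infty$ and $v_n/V_n\to0$. Let $n_j$ be the first $n$ with $V_n\ge2^j$. Then $V_{n_j}\sim2^j$ and $\sum_{n_j<k\le n_{j+1}}v_k^2=o(4^j)$. Step 2, applied on $(n_j,n_{j+1}]$, gives $u_{n_{j+1}}/u_{n_j}\to1$. Hence $P_n=V_n^{-1/2+o(1)}$.

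This covers $\kappa(n)=\exp(\nu n^\alpha)$ for all $\nu>0$ and $0<\alpha<1$. The range $\alpha<1/4$ is treated in [1], and the full range also follows from [3].

## 4. Finite variance suffices

**Theorem 2.** *Let the $X_k$ be independent and centred, with $\mathbb EX_k^2\ge1$. Suppose there is a random variable $Y\ge0$ with $\mathbb EY^2<\infty$ such that $\mathbb P(|X_k|>t)\le\mathbb P(Y>t)$ for all $k$ and $t$. Let $\sigma(n)\asymp n^p$ with $p>-1/2$. Then, for all $x\ge0$ and $n\ge1$,*
$$\mathbb P\Big(\max_{1\le k\le n}Z_k\le x\Big)\asymp\min\Big(1,\frac{1+x}{n^{p+1/2}}\Big),$$
*with constants depending only on $\sigma$ and the law of $Y$.*

After rescaling, this applies to every nondegenerate centred i.i.d. sequence with finite variance. For such a sequence and $S_n=-Z_n$, the numerator in (1) is positive and nondecreasing, and Theorem 2 forces it to be bounded. So (1) becomes
$$\mathbb P(T>n)\sim c\,(\operatorname{Var}Z_n)^{-1/2},\qquad 0<c<\infty,$$
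with no logarithmic moment condition.

With $\sigma\equiv1$, Theorem 2 gives the free-endpoint positivity bounds of [8] under a uniformly bounded moment of any order greater than $2$. Orders below $3$ are left open in [8, §1.3].

**Proof.** Put $S_n=x-Z_n$ and $V_n=\sum_{k\le n}\sigma(k)^2\asymp n^{2p+1}$. Define $\tau$, $M_n$, $P_n$ and $u_n=\mathbb EM_n^+$ as before. Now $M_0=x$, so $u_n=x+\mathbb EM_n^-$.

Fix $L\ge1$ so large that
$$\mathbb E[Y^2;Y>L]\le\frac1{2C_0},$$
where $C_0\ge1$ is the constant in (6) below. That constant depends only on $\sigma$. Then $\mathbb E[X_k^2;|X_k|\le L]\ge\frac12$. In particular $1/(2L)\le\mathbb E|X_1|\le\mathbb EY$, and so $u_1\asymp1+x$.

For $y>0$ define
$$f_y(s)=\int_{-y}^{2y}(t-s)^+\,dt .$$
This function is convex, continuously differentiable and $3y$-Lipschitz, and it satisfies $0\le f_y(s)\le6y^2+3ys^-$. The remainder $f_y(s+d)-f_y(s)-f_y'(s)d$ is always nonnegative. It equals $d^2/2$ when $0\le s\le y$ and $|d|\le y$. Hence, whenever $y\ge L\sigma(k)$,
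$$\tfrac14\sigma(k)^2\;\mathbb P(\tau\ge k,\ S_{k-1}\le y)\le\mathbb Ef_y(M_k)-\mathbb Ef_y(M_{k-1}).\tag{4}$$

**Step 1: $P_n\lesssim u_n/\sqrt{V_n}$.** Take $y=L\sqrt{V_n}$. For $k\le n$, Markov's inequality shows that the probability in (4) is at least $P_n-u_n/y$. Summing over $k\le n$ gives
$$\tfrac14V_n\,(P_n-u_n/y)\le3y\,\mathbb E|M_n-x|=6y\,\mathbb E(M_n-x)^+\le6y\,u_n .$$
Therefore
$$P_n\le25L\,u_n/\sqrt{V_n}.\tag{5}$$

**Step 2: $u_n\lesssim1+x$.** Fix $n$ and put
$$h=\max_{n<k\le2n}\sigma(k),\qquad\Delta=u_{2n}-u_n=\mathbb E\big[|S_\tau|;\,n<\tau\le2n\big],$$
$$G(t)=\sum_{n<k\le2n}\mathbb P(\tau\ge k,\ S_{k-1}\le ht).$$
For $t\ge L$, sum (4) over $n<k\le2n$ with $y=ht$. Since $M_{2n}=M_n$ on $\{\tau\le n\}$, the right sides add up to at most
$$\mathbb E[f_y(M_{2n});\tau>n]\le6h^2t^2P_n+3ht\Delta .$$
In this range $\sigma(k)\asymp h$. Also, trivially, $G(t)\le nP_n$. Together these give
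$$G(t)\le C_0\big(P_n\min(t^2,n)+t\Delta/h\big)\qquad(t\ge L),\tag{6}$$
where $C_0\ge1$ depends only on $\sigma$.

On $\{\tau=k\}$, with $n<k\le 2n$, both $|S_\tau|$ and $S_{k-1}$ are at most $h|X_k|$. Thus
$$\Delta/h\le LP_n+\sum_{n<k\le2n}\mathbb E\big[\,|X_k|;\ |X_k|>L,\ \tau\ge k,\ S_{k-1}\le h|X_k|\,\big].$$
Given $X_1,\dots,X_{k-1}$, the $k$th integrand is nondecreasing in $|X_k|$. Replacing $|X_k|$ by an independent copy of $Y$ can therefore only increase its expectation. By (6) and the choice of $L$,
$$\Delta/h\le LP_n+\mathbb E[Y\,G(Y);Y>L]\le LP_n+C_0P_n\,\mathbb E[Y\min(Y^2,n)]+\tfrac12\,\Delta/h .$$
Move the last term to the left, and use (5) with $h/\sqrt{V_n}\asymp n^{-1/2}$. This yields
$$u_{2n}\le(1+Cr_n)\,u_n,\qquad r_n=n^{-1/2}\big(1+\mathbb E[Y\min(Y^2,n)]\big).$$
Splitting the sum at $2^j=t^2$ shows that $\sum_{j\ge0}2^{-j/2}\min(t^2,2^j)\le7t$ for all $t\ge0$. Hence $\sum_{j\ge0}r_{2^j}\le4+7\,\mathbb EY^2$, and so $u_n\lesssim u_1\asymp1+x$. With (5), this proves the upper bound.

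**Step 3: the lower bound.** By the upper bound just proved,
$$\mathbb EM_n^2\le x^2+\mathbb EY^2\sum_{k\le n}\sigma(k)^2P_{k-1}\lesssim x^2+(1+x)\sum_{k\le n}k^{p-1/2}\lesssim(1+x)\big(x+n^{p+1/2}\big).$$
By Cauchy–Schwarz, as in (2),
$$P_n\ge\frac{u_1^2}{\mathbb EM_n^2}\gtrsim\frac{1+x}{x+n^{p+1/2}}\ge\frac12\min\Big(1,\frac{1+x}{n^{p+1/2}}\Big).\qquad∎$$
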